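\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\hg}{\widehat{\gamma}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{On scalar curvature rigidity and the Weitzenb\"ock operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the scalar curvature rigidity theorems of Goette--Semmelmann and Lott hold for distance-nonincreasing maps whenever the Weitzenb\"ock operator on the differential forms of the target is nonnegative. We also prove a partial converse. In dimension three, the two results characterize nonnegative Ricci curvature and convexity of the boundary in terms of scalar and mean curvature comparison.
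\end{abstract}

\maketitle

\section{Introduction}

The following theorem was proved by Lott \cite{Lott21}, building on the work of Llarull \cite{Llarull} and Goette--Semmelmann \cite{GS02} for closed manifolds. We write $R$ for scalar curvature, $A=\nabla\nu$ for the second fundamental form with respect to the outward normal $\nu$, and $H=\Tr A$. The boundary is convex if $A\ge0$.

Throughout, $N$ and $M$ are compact connected oriented Riemannian manifolds of dimension $n\ge2$, with possibly empty boundaries. Maps $f:(N,\partial N)\to(M,\partial M)$ are smooth, and $\partial f$ is the restriction of $f$ to $\partial N$. The map is spin if $f^*w_2(M)=w_2(N)$. We write $|df|$ for the operator norm.

\begin{theorem}[\cite{Lott21}]\label{lott}
Suppose that $n$ is even and that $M$ has nonnegative curvature operator, convex boundary and $\chi(M)\ne0$. Let $f$ be a spin map of nonzero degree with $|\Lambda^2df|\le1$ and $|d(\partial f)|\le1$. If $R_N\ge f^*R_M$ and $H_{\partial N}\ge(\partial f)^*H_{\partial M}$, then both inequalities are equalities.
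\end{theorem}

In \cite{Lott22}, Lott paired this with a local converse, to obtain a metric description of lower scalar curvature bounds. There remains the question, going back to Gromov \cite{Gromov}, of which targets $M$ satisfy such a comparison. A first variation only sees the Ricci curvature of $M$, whereas Theorem \ref{lott} assumes a sign on the whole curvature operator.

Other targets have been treated by using special structure. They include K\"ahler manifolds \cite{GS01} and certain nonnegatively curved four-manifolds \cite{BG}. There are also recent results for symmetric spaces with vanishing Euler characteristic \cite{symm}. For general targets, Sun--Wang \cite{SW} give an estimate with an error term. Listing \cite{Listing} put the closed case of Theorem \ref{lott} in a scale-invariant form, which we adopt below.

Our first main result replaces the curvature operator by the Weitzenb\"ock operator $\K$ of $M$. This is the endomorphism of $\Lambda^*T^*M$ defined by
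\[
dd^*+d^*d=\nabla^*\nabla+\K .
\]
It vanishes in degrees $0$ and $n$, and is the Ricci tensor in degree one. We call $\K$ \emph{positive} if it is positive definite on $p$-forms for $0<p<n$.

\begin{theorem}\label{main}
Suppose that $M$ has convex boundary and $\chi(M)\ne0$. Let $f$ be a spin map of nonzero degree and let $h$ be a positive continuous function on $N$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\K\ge0$ and $|df|\le h$, or
\item[(b)] $0\le\K\le\frac12R_M$, $|\Lambda^2df|\le h^2$ and $|d(\partial f)|\le h$.
\end{enumerate}
If
\begin{equation}\label{ineq}
R_N\ge h^2f^*R_M\qquad\text{and}\qquad H_{\partial N}\ge h\,(\partial f)^*H_{\partial M},
\end{equation}
then both inequalities are equalities.

Suppose in addition that $\K$ is positive and, in case (b), that $\K<\frac12R_M$. Then $h$ is constant and $f:(N,h^2g_N)\to M$ is a Riemannian covering.
\end{theorem}

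A nonnegative curvature operator gives $0\le\K\le\frac12R_M$, so case (b) contains Theorem \ref{lott}. Case (a) says that the hypothesis of Bochner's vanishing theorem is already enough for scalar curvature rigidity. It allows negative sectional curvatures.

The proof uses the same Dirac operator as \cite{GS02,Lott21}. There the curvature term is bounded by completing a square, which needs the sign of the curvature operator. We use instead that this term is an affine function of each singular value of $df$ separately. Its extreme values therefore occur when the singular values are replaced by $\pm1$. At each of those points, it is unitarily equivalent to $\K-\frac14R_M$.

We say that $M$ is \emph{conformally extremal} if, for every $N$, every spin map $f$ of nonzero degree and every positive continuous $h\ge|df|$, the inequalities \eqref{ineq} imply the corresponding equalities. The second result is a converse to the degree-one part of the hypothesis in (a).

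\begin{theorem}\label{converse}
Suppose that $(M,g)$ has a direction of negative Ricci curvature, or that $\partial M$ is not convex. Then there are a metric $g'$ and a smooth positive function $h$ on $M$ so that
\[
g<h^2g',\qquad R_{g'}>h^2R_g,\qquad H_{g'}>hH_g .
\]
In particular, $(M,g)$ is not conformally extremal.
\end{theorem}

In dimension three, $\K\ge0$ is equivalent to $\Ric\ge0$, and every map between oriented manifolds is spin. So the two theorems meet.

\begin{corollary}\label{iff}
Suppose that $\chi(M)\ne0$, and that either $n\le3$ or the Weyl tensor of $M$ vanishes. Then $M$ is conformally extremal if and only if it has nonnegative Ricci curvature and convex boundary.
\end{corollary}

In particular, a Riemannian three-manifold has nonnegative Ricci curvature if and only if all of its sufficiently small geodesic balls are conformally extremal.

The next theorem lists curvature conditions to which Theorem \ref{main} applies. A curvature operator is $k$-nonnegative if its $k$ lowest eigenvalues have nonnegative sum.

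\begin{theorem}\label{conditions}
Each of the following implies that $\K\ge0$.
\begin{enumerate}
\item The curvature operator is $\lceil n/2\rceil$-nonnegative.
\item $n\ge4$, the Weyl tensor vanishes and $\Ric\ge0$.
\item $n\in\{4,5\}$ and $M\times\R$ has nonnegative isotropic curvature.
\item $n=6$ and $M$ has nonnegative complex sectional curvature.
\end{enumerate}
If $n\ge3$ and the curvature operator is $\lfloor(n-1)/2\rfloor$-nonnegative, then $0\le\K\le\frac12R$.

If one of these hypotheses holds strictly, then $\K$ is positive, and in the last case $\K<\frac12R$.
\end{theorem}

Part (1) is due to Petersen--Wink \cite{PW}. Parts (2) and (3) are classical calculations; see \cite{MW} for two-forms. We have not found part (4) in the literature. Further estimates for $\K$ appear in \cite{Wink,Zhang}.

The condition of $2$-nonnegative curvature operator, used in the second half of \cite{Lott22}, is thus sufficient for case (a) when $n\ge3$ and for case (b) when $n\ge5$. Weakly pointwise $\frac14$-pinched metrics have nonnegative complex sectional curvature \cite{BS}, so case (a) applies to them when $n\le6$.

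For closed manifolds we obtain the following statement, with no hypothesis on the Euler characteristic.

\begin{corollary}\label{closed}
Let $(M,g)$ be closed, with $n\not\equiv3\pmod4$ and $\K$ positive. If a metric $g'$ on $M$ satisfies $g'\ge g$ and $R_{g'}\ge R_g$, then $g'=g$.
\end{corollary}

The last theorem includes targets of negative scalar curvature. It involves the zeroth order term of a Witten Laplacian. For metrics with nonnegative curvature operator and convex conformal factor, results of this type are due to Wang--Xie \cite{WX}, whose Dirac operator with potential we use.

\begin{theorem}\label{weighted}
Suppose that $(M,g)$ has convex boundary and $\chi(M)\ne0$. Let $\phi$ be a smooth positive function on $M$ such that
\[
\K_\phi=\phi\,\K_g+(n-1)\Hess_g\phi\ge0
\]
on forms of all degrees, where $\Hess_g\phi$ acts as a derivation. Put $\overline g=\phi^{-2}g$. Let $f:N\to(M,\overline g)$ be a distance-nonincreasing spin map of nonzero degree. If $R_N\ge f^*R_{\overline g}$ and $H_{\partial N}\ge(\partial f)^*H_{\overline g}$, then both inequalities are equalities.

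If $\K_\phi$ is also positive definite on $p$-forms for $0<p<n$, then $f$ is a Riemannian covering.
\end{theorem}

Some natural questions are not settled here. We do not remove the spin hypothesis. We do not treat closed manifolds of dimension $3$ modulo $4$; in particular, Corollary \ref{iff} says nothing about closed three-manifolds. We do not know whether part (4) of Theorem \ref{conditions} holds when $n\ge7$.

\section{Proof of Theorem \ref{main}}

Since $f$ is a spin map, the bundle $TN\oplus f^*TM$ has a spin structure. Let $S$ be its complex spinor bundle. It has rank $2^n$, it is graded, and it carries the connection induced by the Levi-Civita connections.

For $X\in TN$, let $c(X)$ be Clifford multiplication. For $Y\in f^*TM$, let $\hc(Y)$ be $\sqrt{-1}$ times Clifford multiplication. Both are odd, $c(X)$ is skew-adjoint, $\hc(Y)$ is self-adjoint, and
\begin{equation}\label{clifford}
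c(X)^2=-|X|^2,\qquad \hc(Y)^2=|Y|^2,\qquad c(X)\hc(Y)=-\hc(Y)c(X).
\end{equation}
Let $D=\sum_ic(e_i)\nabla_{e_i}$ be the Dirac operator.

Fix $x\in N$. Choose orthonormal bases $\{e_i\}$ of $T_xN$ and $\{\overline e_i\}$ of $T_{f(x)}M$ so that $df(e_i)=\lambda_i\overline e_i$, with $\lambda_i\ge0$. Write $c_i=c(e_i)$ and $\hc_i=\hc(\overline e_i)$. Let $R_{ijkl}$ be the curvature tensor of $M$ in the basis $\{\overline e_i\}$, with the sign that makes $R_{ijij}$ a sectional curvature. For $\mu\in\R^n$, put
\begin{equation}\label{Fdef}
\F(\mu)=\frac18\sum_{i,j,k,l}\mu_i\mu_jR_{ijkl}\,c_ic_j\hc_k\hc_l .
\end{equation}
The Lichnerowicz formula \cite{BGV,GS02} is
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\tfrac14R_N+\F(\lambda).
\end{equation}

On $\Lambda^*T^*_{f(x)}M\otimes\C$, let $a_i$ be interior multiplication by $\overline e_i$ and let $a_i^*$ be its adjoint. Put $\gamma_i=a_i^*-a_i$ and $\hg_i=a_i^*+a_i$. These operators also satisfy \eqref{clifford}. When $f$ is the identity map of $M$, the operator $D$ is locally $d+d^*$, and \eqref{lich} becomes the standard formula
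\begin{equation}\label{Kformula}
\K=\frac14R_M+\frac18\sum_{i,j,k,l}R_{ijkl}\,\gamma_i\gamma_j\hg_k\hg_l .
\end{equation}

\begin{lemma}\label{key}
For each $\epsilon\in\{\pm1\}^n$, the operator $\frac14R_M+\F(\epsilon)$ is unitarily equivalent to $\K$ at $f(x)$. For $\mu\in[-1,1]^n$, we have
\begin{equation}\label{convexcomb}
\F(\mu)=\sum_\epsilon w_\epsilon\F(\epsilon),\qquad\text{where}\quad w_\epsilon=\prod_{i=1}^n\frac{1+\epsilon_i\mu_i}2 .
\end{equation}
\end{lemma}

\begin{proof}
The operators $\{\epsilon_ic_i,\hc_i\}$ and $\{\gamma_i,\hg_i\}$ give two $*$-representations, of dimension $2^n$, of the complex Clifford algebra on $2n$ generators. That algebra is the algebra of $2^n\times2^n$ matrices. Hence there is a unitary map
\[
U_\epsilon:S_x\longrightarrow\Lambda^*T^*_{f(x)}M\otimes\C
\]
that carries $\epsilon_ic_i$ to $\gamma_i$ and $\hc_i$ to $\hg_i$. It need not respect the gradings. By \eqref{Fdef} and \eqref{Kformula}, it carries $\frac14R_M+\F(\epsilon)$ to $\K$.

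The weights $w_\epsilon$ are nonnegative and add up to one. They satisfy $\sum_\epsilon w_\epsilon\epsilon_i=\mu_i$, and $\sum_\epsilon w_\epsilon\epsilon_i\epsilon_j=\mu_i\mu_j$ for $i\ne j$. The terms in \eqref{Fdef} with $i=j$ vanish, so \eqref{convexcomb} follows.
\end{proof}

\begin{lemma}\label{pointwise}
Let $\mu\in[0,\infty)^n$. Suppose that either
\begin{enumerate}
\item[(a)] $\K\ge0$ and $\mu_i\le1$ for all $i$, or
\item[(b)] $0\le\K\le\frac12R_M$ and $\mu_i\mu_j\le1$ for all $i\ne j$.
\end{enumerate}
Then $\frac14R_M+\F(\mu)\ge0$.

Suppose in addition that $\K$ is positive and, in case (b), that $\K<\frac12R_M$. Then $\frac14R_M+\F(\mu)$ is positive definite unless $\mu=(1,\ldots,1)$.
\end{lemma}

\begin{proof}
In case (a), the inequality is immediate from Lemma \ref{key}. Suppose that $\K$ is positive, that some $\mu_i$ is less than one, and that $\psi$ is in the kernel of $\frac14R_M+\F(\mu)$. After relabeling, $\mu_1<1$.

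Both $\epsilon=(1,1,\ldots,1)$ and $\epsilon=(-1,1,\ldots,1)$ have $w_\epsilon>0$. For each of them, $U_\epsilon\psi$ lies in the kernel of $\K$, which is $\Lambda^0\oplus\Lambda^n$. On this space, $\gamma_i\hg_i=2a_i^*a_i-1$ does not depend on $i$. Thus
\[
c_1\hc_1\psi=c_2\hc_2\psi\qquad\text{and}\qquad -c_1\hc_1\psi=c_2\hc_2\psi .
\]
As $c_2\hc_2$ is invertible, $\psi=0$.

In case (b), it remains to consider the situation in which some $\mu_i$ exceeds one, say $\mu_1>1$. Put $\mu'=(\mu_1\mu_2,\ldots,\mu_1\mu_n)\in[0,1]^{n-1}$ and $s=\mu_1^{-2}\in(0,1)$. Comparing coefficients in \eqref{Fdef} gives
\[
\F(\mu)=\frac{1+s}2\,\F(1,\mu')-\frac{1-s}2\,\F(-1,\mu').
\]
By Lemma \ref{key}, $\F(1,\mu')\ge-\frac14R_M$ and $\F(-1,\mu')\le\frac14R_M$. The second inequality is strict if $\K<\frac12R_M$. The lemma follows.
\end{proof}

\begin{remark}
Taking $\mu=(1,\ldots,1)$ shows that $\K\ge0$ is also necessary for the inequality in case (a). So no weaker hypothesis can be reached by a pointwise estimate of the curvature term in \eqref{lich}.
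\end{remark}

The remaining analysis follows \cite{Lott21}; see also \cite{WXY} for odd dimensions. We give the calculations, since they will be used again in Section \ref{secweighted}.

Let $\nu$ and $\overline\nu$ be the outward unit normals of $\partial N$ and $\partial M$. Along $\partial N$, put $\sigma=c(\nu)\hc(\overline\nu)$. This is an even self-adjoint involution. It anticommutes with $c(\nu)$, and commutes with $c(X)$ for $X$ tangent to $\partial N$. Hence
\begin{equation}\label{bc}
\sigma\Psi=-\Psi\quad\text{on }\partial N
\end{equation}
is a self-adjoint local elliptic boundary condition for $D$ \cite{BB}. With $\{e_a\}$ an orthonormal basis of $T\partial N$, put
\[
{\mathcal A}=\sum_ac(e_a)\,\hc\big(A_{\partial M}(df(e_a))\big).
\]
From now on we omit pullbacks by $f$ from the notation.

\begin{lemma}\label{integral}
If a smooth section $\Psi$ satisfies \eqref{bc}, then
\begin{align}\label{intlich}
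\int_N|D\Psi|^2={}&\int_N\Big(|\nabla\Psi|^2+\tfrac14R_N|\Psi|^2+\langle\F(\lambda)\Psi,\Psi\rangle\Big)\\
&+\frac12\int_{\partial N}\langle(H_{\partial N}+{\mathcal A})\Psi,\Psi\rangle.\notag
\end{align}
For any smooth vector field $Y$ on $M$, we also have
\begin{align}\label{intpot}
\int_N|(D+\hc(Y))\Psi|^2={}&\int_N\Big(|D\Psi|^2+|Y|^2|\Psi|^2+\sum_i\langle c_i\hc(\nabla_{df(e_i)}Y)\Psi,\Psi\rangle\Big)\\
&+\int_{\partial N}\langle Y,\overline\nu\rangle|\Psi|^2.\notag
\end{align}
If $\partial M$ is convex and $|d(\partial f)|\le h$, then ${\mathcal A}\ge-hH_{\partial M}$.
\end{lemma}

\begin{proof}
Integrating \eqref{lich} produces the boundary term $-\int_{\partial N}\langle B\Psi,\Psi\rangle$, where
\[
B=\nabla_\nu+c(\nu)D=\sum_ac(\nu)c(e_a)\nabla_{e_a}.
\]
Differentiating \eqref{bc} along $\partial N$ gives
\[
B\Psi=\sigma B\Psi-\sum_ac(\nu)c(e_a)(\nabla_{e_a}\sigma)\Psi .
\]
Pairing with $\Psi$, we obtain
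\[
-2\langle B\Psi,\Psi\rangle=\sum_a\langle c(\nu)c(e_a)(\nabla_{e_a}\sigma)\Psi,\Psi\rangle .
\]
Now $\nabla_{e_a}\sigma=c(A_{\partial N}e_a)\hc(\overline\nu)+c(\nu)\hc(A_{\partial M}(df(e_a)))$. Hence
\[
\sum_ac(\nu)c(e_a)\nabla_{e_a}\sigma=-H_{\partial N}\sigma+{\mathcal A},
\]
which proves \eqref{intlich}.

Next, $D\hc(Y)+\hc(Y)D=\sum_ic_i\hc(\nabla_{df(e_i)}Y)$. By Green's formula, the boundary integrand in \eqref{intpot} is $-\langle\Psi,c(\nu)\hc(Y)\Psi\rangle$. If $Y^\top$ is the part of $Y$ tangent to $\partial M$, then $c(\nu)\hc(Y^\top)$ anticommutes with $\sigma$, so it does not contribute. The normal part of $Y$ contributes $\langle Y,\overline\nu\rangle|\Psi|^2$. This proves \eqref{intpot}.

Finally, let $\{v_b\}$ be an orthonormal eigenbasis of $A_{\partial M}$, with eigenvalues $k_b\ge0$. Then ${\mathcal A}=\sum_bk_b\,c(d(\partial f)^Tv_b)\,\hc(v_b)$ is self-adjoint and has norm at most $h\sum_bk_b$.
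\end{proof}

\begin{lemma}\label{index}
Suppose that $\deg(f)\chi(M)\ne0$. Then for any smooth vector field $Y$ on $M$, there is a nonzero smooth solution of $(D+\hc(Y))\Psi=0$ that satisfies \eqref{bc}.
\end{lemma}

\begin{proof}
The graded index of $D+\hc(Y)$, with the boundary condition \eqref{bc}, is independent of $Y$. We show that it is $\pm\deg(f)\chi(M)$, by Witten's localization \cite{Witten}.

Choose $Y$ to equal $\overline\nu$ on $\partial M$ and to have nondegenerate zeros, all of which are regular values of $f$. Consider $D+t\,\hc(Y)$ as $t\to\infty$. The boundary term in \eqref{intpot} is then $t\int_{\partial N}|\Psi|^2\ge0$. Hence eigensections with bounded eigenvalue concentrate at the zeros of $Y\circ f$, which are interior and nondegenerate.

The model at such a zero is a harmonic oscillator with a one dimensional kernel. Up to a global sign, the parity of the kernel is the sign of the determinant of $\nabla(Y\circ f)$. That sign is the product of the local degree of $f$ and the index of $Y$. By the Poincar\'e--Hopf theorem, the sum of these products is $\deg(f)\chi(M)$.
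\end{proof}

We now prove Theorem \ref{main}. Let $\Psi$ be given by Lemma \ref{index}, with $Y=0$. Since $\F(\lambda)=h^2\F(\lambda/h)$, equation \eqref{intlich} becomes
\begin{align*}
0={}&\int_N\Big(|\nabla\Psi|^2+\tfrac14(R_N-h^2R_M)|\Psi|^2+h^2\big\langle\big(\tfrac14R_M+\F(\lambda/h)\big)\Psi,\Psi\big\rangle\Big)\\
&+\frac12\int_{\partial N}\Big((H_{\partial N}-hH_{\partial M})|\Psi|^2+\langle(hH_{\partial M}+{\mathcal A})\Psi,\Psi\rangle\Big).
\end{align*}
Each of the five terms is pointwise nonnegative, by \eqref{ineq} and Lemmas \ref{pointwise} and \ref{integral}. So they all vanish. Then $\Psi$ is parallel, hence nowhere zero, and equality holds in \eqref{ineq}.

Under the additional hypotheses, Lemma \ref{pointwise} gives $\lambda_i=h$ for all $i$, at every point. Thus $f$ is a local diffeomorphism that takes boundary to boundary, so it is a covering map. Also, $g_N=e^{2w}f^*g_M$ for the smooth function $w=-\log h$. By the formulas for a conformal change, equality in \eqref{ineq} means that
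\[
\triangle w+\frac{n-2}2|\nabla w|^2=0\quad\text{on }N,\qquad \partial_\nu w=0\quad\text{on }\partial N,
\]
with respect to $f^*g_M$. Multiplying by $w\,e^{(n-2)w/2}$ and integrating shows that $w$ is constant. This completes the proof.

\begin{proof}[Proof of Corollary \ref{closed}]
By Bochner's argument, $M$ is a rational homology sphere. Let $f:(M,g')\to(M,g)$ be the identity map and put $h=1$. If $n$ is even, then $\chi(M)=2$ and Theorem \ref{main} applies.

If $n\equiv1\pmod4$, then the Kervaire semicharacteristic $\sum_jb_{2j}(M)\bmod2$ equals one. For any pair of metrics $(g',g)$, this number is a mod $2$ index of a real form of $D$ \cite[Section 3]{Listing}. Hence $D$ has a nonzero kernel. This was the only use of Lemma \ref{index} above, so $f$ is again an isometry.
\end{proof}

\section{Proof of Theorem \ref{converse}}

The argument is a first order deformation followed by a conformal change, of a kind familiar from the work of Bourguignon and Kazdan--Warner.

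\begin{lemma}\label{tensor}
There is a smooth positive definite symmetric $2$-tensor $k$ on $M$ with
\[
I(k)=\int_M\langle\Ric,k\rangle+\int_{\partial M}\langle A,k|_{T\partial M}\rangle<0 .
\]
\end{lemma}

\begin{proof}
We first find $k_0=\eta\,\alpha\otimes\alpha$ with $I(k_0)<0$, where $\alpha$ is a local $1$-form and $\eta\ge0$ is a cutoff function.

If $\Ric$ has a negative direction, then it has one at an interior point. Take $\alpha$ dual to that direction and $\eta$ with small support around the point.

If $A$ has a negative direction, make the same choice along $\partial M$, so that the boundary integral is negative. Keeping $\eta|_{\partial M}$ fixed, shrink the support of $\eta$ into a thin collar. The interior integral then tends to zero.

In both cases, put $k=k_0+\delta g$ for small $\delta>0$.
\end{proof}

Let $\dot R$ and $\dot H$ be the derivatives at $t=0$ of the scalar curvature and mean curvature of $g+tk$. The first variation of $\int_MR+2\int_{\partial M}H$ is
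\[
-\int_M\big\langle\Ric-\tfrac12Rg,k\big\rangle-\int_{\partial M}\langle A-Hg,k|_{T\partial M}\rangle;
\]
see \cite{Araujo}. Subtracting the variation of the two volume forms leaves
\[
\int_M\dot R+2\int_{\partial M}\dot H=-I(k)>0 .
\]
Put $b=-I(k)/(\vol(M)+2\vol(\partial M))$. For this value of $b$, the Neumann problem
\[
\dot R-2(n-1)\triangle w=b\quad\text{on }M,\qquad \dot H+(n-1)\partial_\nu w=b\quad\text{on }\partial M
\]
satisfies its compatibility condition. Hence it has a smooth solution $w$.

For $t>0$, put $g'=e^{2tw}(g+tk)$ and $h=e^{-tw}$. Then $h^2g'=g+tk>g$. The formulas for a conformal change give
\[
h^{-2}R_{g'}=R_g+bt+O(t^2),\qquad h^{-1}H_{g'}=H_g+bt+O(t^2),
\]
uniformly on $M$ and $\partial M$. Any sufficiently small $t$ proves Theorem \ref{converse}.

Corollary \ref{iff} follows from Theorems \ref{main} and \ref{converse}. When $n\le3$, each form of degree $0<p<n$ is a $1$-form or the Hodge dual of one, so $\K\ge0$ if and only if $\Ric\ge0$. When $n\ge4$ and the Weyl tensor vanishes, we use Theorem \ref{conditions}(2).

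\begin{example}
Multiply the lengths of the Hopf fibers in the unit three-sphere by $\ell$. The Ricci eigenvalues are $2\ell^2$ and $4-2\ell^2$, and the horizontal planes have curvature $4-3\ell^2$. A convex ball in this Berger sphere is conformally extremal exactly when $\ell^2\le2$. The curvature operator is nonnegative only when $\ell^2\le\frac43$.
\end{example}

\section{Proof of Theorem \ref{conditions}}

We work at one point of $M$. Let $\kappa_1\le\kappa_2\le\ldots$ be the eigenvalues of the curvature operator, with an orthonormal eigenbasis $\{\xi_\alpha\}$ of $\Lambda^2$. For $\xi=\sum_{i<j}x_{ij}\,\overline e_i\wedge\overline e_j$, put
\[
\Xi^\pm(\xi)=\frac12\sum_{i<j}x_{ij}(\hg_i\hg_j\pm\gamma_i\gamma_j).
\]
Both operators are skew-adjoint, and $\Xi^-(\xi)$ is the infinitesimal rotation of forms defined by $\xi$. By the first Bianchi identity,
\[
\sum_{i,j,k,l}R_{ijkl}\gamma_i\gamma_j\gamma_k\gamma_l=\sum_{i,j,k,l}R_{ijkl}\hg_i\hg_j\hg_k\hg_l=-2R .
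\]
So \eqref{Kformula} gives
\begin{equation}\label{squares}
\langle\K\omega,\omega\rangle=\sum_\alpha\kappa_\alpha|\Xi^-(\xi_\alpha)\omega|^2,\qquad
\big\langle\big(\tfrac12R-\K\big)\omega,\omega\big\rangle=\sum_\alpha\kappa_\alpha|\Xi^+(\xi_\alpha)\omega|^2 .
\end{equation}
The operator $\K$ preserves degree and commutes with the Hodge star. It is therefore enough to consider unit $p$-forms with $1\le p\le m$, where $m=\lfloor n/2\rfloor$.

\begin{lemma}
If the curvature operator is $\lceil n/2\rceil$-nonnegative, then $\K\ge0$. If $n\ge3$ and it is $\lfloor(n-1)/2\rfloor$-nonnegative, then also $\K\le\frac12R$.
\end{lemma}

\begin{proof}
We use the weighting argument of \cite[Lemma 2.1]{PW}. Suppose that the curvature operator is $k$-nonnegative, that $0\le w_\alpha\le b$ and that $\sum_\alpha w_\alpha\ge kb$. As $\kappa_k\ge0$, we have
\[
\sum_\alpha\kappa_\alpha w_\alpha\ge\kappa_k\sum_\alpha w_\alpha+b\sum_{\alpha\le k}(\kappa_\alpha-\kappa_k)\ge b\sum_{\alpha\le k}\kappa_\alpha\ge0 .
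\]

A unit bivector $\xi$ has rotation angles $\theta_1,\ldots,\theta_m$ with $\sum_a\theta_a^2=1$. Each eigenvalue of $\Xi^-(\xi)$ on $p$-forms is $\sqrt{-1}$ times a signed sum of at most $p$ distinct angles. Hence $|\Xi^-(\xi)\omega|^2\le p$. Also, $|\Xi^+(\xi)\omega|^2\le(\sum_a|\theta_a|)^2\le m$.

Applying \eqref{squares} to the curvature tensor of the unit sphere gives
\begin{align*}
\sum_\alpha|\Xi^-(\xi_\alpha)\omega|^2&=p(n-p)\ge p\,\lceil n/2\rceil,\\
\sum_\alpha|\Xi^+(\xi_\alpha)\omega|^2&=\binom n2-p(n-p)\ge m\,\lfloor(n-1)/2\rfloor .
\end{align*}
Both claims now follow from \eqref{squares}. In degrees $0$ and $n$, the upper bound just says that $R\ge0$.
\end{proof}

Suppose next that the Weyl tensor vanishes. Take a basis that diagonalizes $\Ric$, with eigenvalues $r_i$. The coordinate $p$-form with index set $I$ is an eigenvector of $\K$, with eigenvalue
\[
\sum_{i\in I,\,j\notin I}R_{ijij}=\frac{(n-p)(n-p-1)\sum_{i\in I}r_i+p(p-1)\sum_{j\notin I}r_j}{(n-1)(n-2)} .
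\]
This proves part (2).

\begin{lemma}\label{twoforms}
If $n\ge4$ and $M\times\R$ has nonnegative isotropic curvature, then $\K\ge0$ on $1$-forms and on $2$-forms.
\end{lemma}

\begin{proof}
For every orthonormal $4$-frame in $M$, the hypothesis implies that
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}\ge2|R_{1234}|\qquad\text{and}\qquad R_{1313}+R_{2323}\ge0 .
\]
The second inequality gives $\Ric\ge0$.

Write a $2$-form as $\omega=\sum_ax_a\,\overline e_{2a-1}\wedge\overline e_{2a}$. Let $M_{ab}$ be the sum of the four sectional curvatures $R_{ijij}$ with $i\in\{2a-1,2a\}$ and $j\in\{2b-1,2b\}$. When $n$ is even,
\[
\langle\K\omega,\omega\rangle=\sum_{a<b}\big((x_a^2+x_b^2)M_{ab}-4x_ax_bR_{2a-1,2a,2b-1,2b}\big)\ge0 .
\]
When $n$ is odd, there is the extra term $\sum_ax_a^2(R_{2a-1,n,2a-1,n}+R_{2a,n,2a,n})$, which is nonnegative.
\end{proof}

This proves part (3). Nonnegative complex sectional curvature implies the hypothesis of Lemma \ref{twoforms}. So part (4) reduces to the following statement.

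\begin{lemma}
If $n=6$ and the complex sectional curvature is nonnegative, then $\K\ge0$ on $3$-forms.
\end{lemma}

\begin{proof}
Identify $\Lambda^2\R^6$ with $\mathfrak{su}(4)$ by a half-spin representation. Then $\Lambda^3\R^6\otimes\C$ is the sum of $\Sym^2\C^4$ and its conjugate. As $\K$ is real, it suffices to consider a symmetric complex matrix $\omega$, on which $\xi$ acts by $\xi\omega+\omega\xi^T$. By the Takagi factorization, after a rotation and multiplication by a phase, we may assume that
\[
\omega=\operatorname{diag}(d_0,d_1,d_2,d_3),\qquad d_0\ge d_1\ge d_2\ge d_3\ge0 .
\]

In what follows, $\{a,b,c,e\}=\{0,1,2,3\}$ and $\{i,j,k\}=\{1,2,3\}$. We write $\xi_{ab}$ for the matrix entries of $\xi\in\mathfrak{su}(4)$. In a suitable orthonormal basis of $\R^6$,
\[
\xi_{00}=\tfrac{\sqrt{-1}}2(\theta_1+\theta_2+\theta_3),\qquad \xi_{kk}=\tfrac{\sqrt{-1}}2(\theta_k-\theta_i-\theta_j),
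\]
where $\theta_k$ is the component of $\xi$ along $\overline e_{2k-1}\wedge\overline e_{2k}$. For a quadratic form $q$ on $\mathfrak{su}(4)$, put $[q]=\sum_\alpha\kappa_\alpha q(\xi_\alpha)$.

Consider the nonzero functionals $\xi\mapsto y^T\xi x$ with $x,y\in\C^4$ and $y^Tx=0$. They form a single $SL(4,\C)$-orbit, namely that of a root vector. They therefore correspond to decomposable complex bivectors, and the hypothesis gives
\begin{equation}\label{isotropic}
\big[\,|y^T\xi x|^2\,\big]\ge0\qquad\text{whenever }y^Tx=0 .
\end{equation}
Put
\[
K_k=[\theta_k^2],\qquad P_{ab}=\big[|\xi_{ab}|^2\big],\qquad O_{ab}=\big[|\xi_{ab}+\xi_{ba}|^2\big]-2P_{ab}.
\]
The numbers $K_k$ are sectional curvatures, so $K_k\ge0$. By \eqref{isotropic}, $P_{ab}\ge0$.

The first Bianchi identity says that $\sum_\alpha\kappa_\alpha\xi_\alpha^2$ acts on $\C^4$ as a scalar. Thus $[|\xi_{aa}|^2]+\sum_{b\ne a}P_{ab}$ is independent of $a$. Adding the expressions for $a=0,k$ and subtracting those for $a=i,j$ gives
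\begin{equation}\label{bianchi}
[\theta_i\theta_j]=P_{ij}-P_{0k}.
\end{equation}

We have
\[
|\xi\omega+\omega\xi^T|^2=4\sum_ad_a^2|\xi_{aa}|^2+2\sum_{a<b}\big((d_a-d_b)^2|\xi_{ab}|^2+d_ad_b|\xi_{ab}+\xi_{ba}|^2\big).
\]
Using \eqref{squares} and \eqref{bianchi}, we find
\begin{equation}\label{target}
\tfrac12\langle\K\omega,\omega\rangle=\tfrac12|d|^2(K_1+K_2+K_3)+\sum_{a<b}\big((d_c^2+d_e^2)P_{ab}+d_ad_bO_{ab}\big).
\end{equation}

Now let $\tau\in\C^4$ satisfy $\sum_a\tau_a=0$. Put $t_a=|\tau_a|$ and $v_k=\tau_0+\tau_k$. Then
\begin{gather*}
\sum_a\tau_a\xi_{aa}=\sqrt{-1}\sum_kv_k\theta_k,\qquad \sum_k|v_k|^2=\sum_at_a^2,\\
2\operatorname{Re}(v_i\overline v_j)=t_0^2+t_k^2-t_i^2-t_j^2 .
\end{gather*}
Apply \eqref{isotropic} with $x_a=y_a=\pm\sqrt{\tau_a}$, and average over the sixteen choices of signs. Using \eqref{bianchi} again, the result is
\begin{equation}\label{polygon}
\sum_k|v_k|^2K_k+\sum_{a<b}\Big(\big(t_c^2+t_e^2-(t_a-t_b)^2\big)P_{ab}+t_at_bO_{ab}\Big)\ge0 .
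\end{equation}
In particular, taking $\tau_0=1$, $\tau_k=-1$ and $\tau_i=\tau_j=0$ gives
\begin{equation}\label{pair}
K_i+K_j+2P_{ij}+O_{0k}\ge0 .
\end{equation}

Next, choose $\tau_2,\tau_3$ with $|\tau_2|=d_2$, $|\tau_3|=d_3$ and $|\tau_2+\tau_3|=d_2$. Choose $\tau_0,\tau_1$ of modulus $d_1$ with $\tau_0+\tau_1=-\tau_2-\tau_3$. Both choices are possible because $d_1\ge d_2\ge d_3$. Interchanging $\tau_0$ and $\tau_1$ interchanges $|v_2|$ and $|v_3|$.

Average \eqref{polygon} over this interchange. The coefficient of $K_1$ in the average is $d_2^2$, and those of $K_2$ and $K_3$ are $d_1^2+\frac12d_3^2$. For each $k=1,2,3$, add $(d_0-d_1)d_k$ times \eqref{pair}. This produces a nonnegative quantity, whose coefficients we compare with those of \eqref{target}.
\begin{itemize}
\item The coefficient of $O_{ab}$ is exactly $d_ad_b$.
\item The coefficient of $P_{0k}$ is at most $d_i^2+d_j^2$.
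\item The coefficient of $P_{ij}$ is at most $d_1^2+d_k^2+2(d_0-d_1)d_k\le d_0^2+d_k^2$.
\item The coefficient of each $K_k$ is at most that of $K_3$, which is
\[
d_1^2+\tfrac12d_3^2+(d_0-d_1)(d_1+d_2)=\tfrac12|d|^2-\tfrac12(d_0-d_1-d_2)^2 .
\]
\end{itemize}
Since $K_k\ge0$ and $P_{ab}\ge0$, it follows that \eqref{target} is nonnegative.
\end{proof}

Finally, suppose that one of the hypotheses holds strictly. It still holds after we subtract $\delta$ times the curvature tensor of the unit sphere, for small $\delta>0$. Hence $\K\ge\delta\,p(n-p)$ on $p$-forms. In the last case, we also get $\frac12R-\K\ge\delta\big(\binom n2-p(n-p)\big)>0$. Theorem \ref{conditions} is proved.

\section{Proof of Theorem \ref{weighted}}\label{secweighted}

We form $S$ and $D$ using the metric $g$ on $M$. All unmarked quantities on $M$ refer to $g$. The singular values of $df$ with respect to $g$ satisfy $\lambda_i\le\phi$. The curvatures of $\overline g$ are
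\begin{align}\label{conformal}
R_{\overline g}&=\phi^2R_g+2(n-1)\phi\triangle\phi-n(n-1)|\nabla\phi|^2,\\
H_{\overline g}&=\phi H_g-(n-1)\partial_{\overline\nu}\phi .\notag
\end{align}
Let $\phi_{ij}$ be the components of $\Hess\phi$ in the basis $\{\overline e_i\}$. For $\mu\in\R^n$, put
\[
Q(\mu)=\phi\Big(\frac14R_g+\F(\mu)\Big)+\frac{n-1}2\Big(\triangle\phi+\sum_{i,j}\mu_i\phi_{ij}c_i\hc_j\Big).
\]

\begin{lemma}\label{Qlemma}
If $\mu\in[0,1]^n$, then $Q(\mu)\ge0$. If $\K_\phi$ is positive definite on $p$-forms for $0<p<n$, then $Q(\mu)$ is positive definite unless $\mu=(1,\ldots,1)$.
\end{lemma}

\begin{proof}
With the weights of \eqref{convexcomb}, we have $Q(\mu)=\sum_\epsilon w_\epsilon Q(\epsilon)$. Since
\[
\sum_{i,j}\phi_{ij}\gamma_i\hg_j=2\sum_{i,j}\phi_{ij}a_i^*a_j-\triangle\phi,
\]
the map $U_\epsilon$ carries $Q(\epsilon)$ to $\K_\phi$. This gives the first claim. For the second, the kernel of $\K_\phi$ is contained in $\Lambda^0\oplus\Lambda^n$, so the proof of Lemma \ref{pointwise}(a) applies.
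\end{proof}

Let $\Psi$ be given by Lemma \ref{index}, with $Y=\frac n2\nabla\phi$. Put $P_X\Psi=\nabla_X\Psi+\frac1nc(X)D\Psi$, so that $|\nabla\Psi|^2=|P\Psi|^2+\frac1n|D\Psi|^2$. With this substitution, \eqref{intlich} becomes a formula for $\frac{n-1}n\int_N|D\Psi|^2$. Insert it into $\frac{n-1}n$ times \eqref{intpot}, whose left-hand side vanishes. Using \eqref{conformal}, we obtain
\begin{align*}
0={}&\int_N\Big(|P\Psi|^2+\tfrac14(R_N-R_{\overline g})|\Psi|^2+\phi\,\langle Q(\lambda/\phi)\Psi,\Psi\rangle\Big)\\
&+\frac12\int_{\partial N}\Big((H_{\partial N}-H_{\overline g})|\Psi|^2+\langle(\phi H_g+{\mathcal A})\Psi,\Psi\rangle\Big).
\end{align*}
By the hypotheses and Lemmas \ref{integral} and \ref{Qlemma}, every term is pointwise nonnegative. So they all vanish.

From $P\Psi=0$, we get $\nabla_X\Psi=\frac12c(X)\hc(\nabla\phi)\Psi$. This is a linear ordinary differential equation along each curve, so $\Psi$ is nowhere zero. Hence $R_N=f^*R_{\overline g}$ and $H_{\partial N}=(\partial f)^*H_{\overline g}$.

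Under the additional hypothesis, Lemma \ref{Qlemma} gives $\lambda_i=\phi$ for all $i$. Then $f$ is a local isometry to $(M,\overline g)$, and hence a Riemannian covering. This proves Theorem \ref{weighted}.

\begin{example}
Take $g$ Euclidean and $\phi=x_n$ on the upper half-space. Then $\K_\phi=0$ and $\overline g$ is hyperbolic. So Theorem \ref{weighted} recovers the comparison for Euclidean-convex domains in the half-space model, which include all hyperbolic balls.

For an example with no curvature bound from below, let $(M,g)$ be a closed geodesic ball in any Cartan--Hadamard manifold. Let $u$ be the squared distance from its center and put $\phi=e^{Cu}$ with $C>0$. Then $\Hess\phi\ge2C\phi\,g$. For large $C$, the operator $\K_\phi$ is positive definite in all positive degrees. Thus $(M,e^{-2Cu}g)$ satisfies the rigidity conclusion of Theorem \ref{weighted}.
\end{example}

\end{document}
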